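# Optimal classification and local rates for deep ReLU networks trained with cross-entropy loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classification networks are trained with the cross-entropy loss, and existing theory controls this loss on average over the inputs. Such a bound does not give the optimal misclassification rate, and it does not say where the predicted probabilities are reliable. We address both problems for one draw from the Gibbs distribution of the cross-entropy loss with weight decay. The network is dense, has fixed width and can be arbitrarily deep. We prove that errors exceeding an input-dependent tolerance are controlled by the complexity of describing the truth up to that tolerance, with no approximation term. Up to logarithmic factors, the same network then attains the minimax misclassification rate under every margin condition, the minimax rates in all $L^\nu$-norms with $\nu<\infty$, and the optimal local rate around every smooth point, including the faster rate for small probabilities. No knowledge of the smoothness, the margin or the design is used.

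## 1 Introduction

A softmax network returns a probability for each class. These probabilities are used to choose a label and to judge how far that choice can be trusted. Bos and Schmidt-Hieber [5] derived rates for them in a truncated Kullback–Leibler risk, allowing the true probabilities to approach zero. Zhang, Shi and Zhou [24] and Yara and Terada [21] treated composition structures and proved lower bounds. All these results concern an average over the input space, which leaves two questions open.

The first is whether cross-entropy training yields an optimal classifier. The minimax rates under a margin condition are due to Audibert and Tsybakov [2]. Networks attain the design-free rate if they are trained with the hinge loss [12, 25], but that loss does not estimate probabilities. For the cross-entropy loss, there are fast rates when most probabilities are near zero or one [12], and optimal rates for classes on which classification is as hard as $L^2$-estimation [13]. The general bound in [24] is suboptimal, and [25] raises the possibility that the loss itself is responsible.

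The second question is how accurate the probabilities are near a given input. A heuristic in [5] suggests that, on a large but unspecified set, the error is smaller where the true probability is small. A global bound cannot identify this set. Moreover, every parameter of a network can affect every input, so a difficult region might spoil the fit elsewhere. In regression, local and uniform behaviour has been studied for least squares estimators [19, 26] and for specially trained networks [3, 10].

We answer both questions for a network drawn from the Gibbs distribution of the training objective. Related posterior distributions are known to contract at optimal global rates [1, 7, 14, 15, 17]. Our bound is of a different kind. If the true probabilities can be described within a tolerance $t(\mathbf x)$ by $s$ arithmetic operations, then the errors exceeding a multiple of $t(\mathbf x)$ contribute about $s/n$ to the risk. What the truth does below the tolerance is irrelevant. A constant tolerance gives the classification rates. A tolerance that grows with the distance from a point gives the local rates.

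The proof compares the network with a copy that is corrected by additional layers. Błasiok, Gopalan, Hu, Kalai and Nakkiran [4] used this device to show that minimizers of the population loss are multicalibrated. With a finite sample, one must also control the stochastic error without paying for the complexity of the whole network. The oracle inequality in Section 3.3 does this.

*Notation:* Vectors are bold, $\|\cdot\|_\infty$ is the maximum norm, and $U(\mathbf x_0,h)=\{\mathbf x\in[0,1]^d:\|\mathbf x-\mathbf x_0\|_\infty\le h\}$. We write $\boldsymbol\Phi$ for the softmax function and $\pi(v)=1/(1+e^{-v})$. Throughout, $n\ge 8\vee K$ and
$$B=\log n,\qquad \eta=\frac1{28\log n},\qquad N=\frac n{\log^5n}.$$
Constants $C$, and those hidden in $\lesssim$ and $O(\cdot)$, do not depend on $n$ and may change from line to line.

## 2 The multiclass classification model

We observe $n$ independent copies $(\mathbf X_i,Y_i)$ of a pair $(\mathbf X,Y)\in[0,1]^d\times\{1,\dots,K\}$. The numbers $d$ and $K\geq2$ are fixed. The design distribution $\mathbb P_{\mathbf X}$ is arbitrary unless stated otherwise. The target is $\mathbf p_0=(p_1^0,\dots,p_K^0)$, where $p_k^0(\mathbf x)=\mathbb P(Y=k\mid\mathbf X=\mathbf x)$. For a candidate $\mathbf q$, the cross-entropy loss and the tempered likelihood are
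$$\ell(\mathbf q)=-\frac1n\sum_{i=1}^n\log q_{Y_i}(\mathbf X_i),\qquad \mathcal L(\mathbf q)=e^{-\eta n\ell(\mathbf q)}=\prod_{i=1}^nq_{Y_i}(\mathbf X_i)^\eta .$$

### 2.1 Deep ReLU networks

We use the capped ReLU $\sigma(u)=u_+-(u-1)_+$, and every layer receives the input. A network of width $W\ge K$ and depth $L$ is given by
$$\mathbf f_0=\mathbf 0,\qquad \mathbf f_l(\mathbf x)=\sigma\big(V_l\mathbf f_{l-1}(\mathbf x)+V_l'\mathbf x+\mathbf v_l\big)\in[0,1]^W,\quad l=1,\dots,L.$$
Its output is $\mathbf q_\theta=\boldsymbol\Phi(Bf_{L,1},\dots,Bf_{L,K})$, where $\theta$ collects all entries of $V_l,V_l',\mathbf v_l$. This is an ordinary ReLU network of width $2W+d$ with some weights tied or fixed. The parameter $\theta$ is unconstrained.

Let $\Pi$ be the law under which all parameters are independent $\mathcal N(0,1/(16W))$. The estimator is $\widehat{\mathbf p}=\mathbf q_{\widehat\theta}$, where $\widehat\theta$ is one draw from
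$$\widehat\Pi(d\theta)\ \propto\ \mathcal L(\mathbf q_\theta)\,\Pi(d\theta)\ \propto\ \exp\big(-\eta n\,\ell(\mathbf q_\theta)-8W\|\theta\|_2^2\big)\,d\theta .$$
This is the equilibrium distribution of Langevin dynamics for the cross-entropy loss with weight decay. Probabilities and expectations refer to both the data and the draw.

Like empirical risk minimization, this is an idealization of training. We make no claim about the time needed to reach equilibrium, and our results do not cover exact minimizers.

## 3 Main results

We measure the complexity of a function by counting arithmetic operations. The stability requirement below says that $O(\log n)$ digits of precision suffice.

**Definition 3.1 (Stable programs).** A *program* acts on $r$ real registers, which are initially zero. Each instruction overwrites one register with the sum, product or maximum of two operands. An operand is a register, a coordinate of $\mathbf x$, or a constant in $[-n^A,n^A]$, where $A\geq1$.

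In a *$\delta$-perturbed run*, each register may be changed by at most $\delta$ at the start and after every instruction. The program is *$A$-stable* if, for all $\mathbf x$ and $0\le\delta\le n^{-A}$, every such run stays in $[-n^A,n^A]^r$ and ends within $n^A\delta$ of the exact run.

The class $\mathcal P(s,r,A)$ consists of the vector-valued functions that an $A$-stable program with at most $s$ instructions leaves in designated registers.

For a tolerance function $t$, define
$$\mathcal R_t=\sum_{j=1}^K\int\frac{(\widehat p_j-p_j^0)^2}{\widehat p_j+p_j^0}\,\mathbf 1\big\{|\widehat p_j-p_j^0|>6Kt\big\}\,d\mathbb P_{\mathbf X}.$$
Without the indicator, this would be equivalent to the squared Hellinger loss.

**Theorem 3.2 (Main risk bound).** *There is an absolute constant $c_0$ with the following property. Let $(\mathbf g,t)\in\mathcal P(s,r,A)$ be non-random and satisfy*
$$\|\mathbf p_0(\mathbf x)-\mathbf g(\mathbf x)\|_\infty\le t(\mathbf x)\quad\text{and}\quad t(\mathbf x)\ge1/n\qquad\text{for all }\mathbf x.\tag{3.1}$$
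*If $r+K+c_0\le W\le n$ and $L\ge n$, then for every $\xi\ge0$, with probability at least $1-e^{-\xi}$,*
$$\mathcal R_t\le C\,\frac{\log n}{n}\Big(W^3(s+\log^2n)\log^2n+\xi\Big).$$
*The same bound with $\xi=0$ holds for $\mathbb E\mathcal R_t$. The constant $C$ depends only on $K,d,A$.*

There is no approximation term, no dependence on $L$, and no assumption on $\mathbf p_0$ besides (3.1). The estimator does not depend on $(\mathbf g,t)$, so we may apply the theorem to many pairs at once. Exact sampling is not essential: if $\widehat\theta$ is drawn from a data-dependent law $\widetilde\Pi$, the bound on $\mathbb E\mathcal R_t$ holds with $\xi=\mathbb E\operatorname{KL}(\widetilde\Pi,\widehat\Pi)$.

To obtain rates, let $C^\beta(Q)$, with $Q\geq1$, be the Hölder ball on a unit cube. Its elements have partial derivatives of order less than $\beta$ bounded by $Q$, and those of order $\lceil\beta\rceil-1$ are Hölder continuous with exponent $\beta+1-\lceil\beta\rceil$ and constant $Q$.

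Following [18], we say that $\mathbf p_0$ has a *composition structure* if
$$\mathbf p_0=\boldsymbol\varphi_m\circ\dots\circ\boldsymbol\varphi_0,\qquad\boldsymbol\varphi_i:[0,1]^{d_i}\to[0,1]^{d_{i+1}},\quad d_0=d,\ d_{m+1}=K,$$
where each component of $\boldsymbol\varphi_i$ is a $C^{\beta_i}(Q)$ function of $d_i^*$ of its arguments. Put
$$\beta_i^*=\beta_i\prod_{l>i}(\beta_l\wedge1),\qquad\kappa=\max_i\,d_i^*/\beta_i^* .$$
The *Hölder case* is $m=0$, for which $\kappa=d/\beta$.

In Theorems 3.3–3.5, $n$ is large, $L\ge n$ is arbitrary, and $W$ is any fixed width above a threshold. The threshold depends only on $K$ and $d_1,\dots,d_m$. In the Hölder case and in Theorem 3.5, it is $2K$ plus an absolute constant. All bounds are uniform over the distributions that satisfy the assumptions with given constants.

**Theorem 3.3.** *Suppose that $\mathbf p_0$ has a composition structure.*

*(i) Assume the small value bound of [5] with index $\alpha\in[0,1]$, that is, $\mathbb P_{\mathbf X}(p_k^0\le\tau)\le C_0\tau^\alpha$ for all $k$ and $\tau>0$. Then*
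$$\mathbb E\int\operatorname{KL}(\mathbf p_0,\widehat{\mathbf p})\,d\mathbb P_{\mathbf X}\lesssim N^{-\frac{1+\alpha}{1+\alpha+\kappa}}\log^2n .$$

*(ii) For every $1\le\nu<\infty$,*
$$\mathbb E\int\|\widehat{\mathbf p}-\mathbf p_0\|_\infty^\nu\,d\mathbb P_{\mathbf X}\lesssim\big(N^{-\frac\nu{2+\kappa}}+N^{-1}\big)\log n .$$

In the Hölder case, (i) gives the rate of [5] for the untruncated risk, with an architecture that depends on neither $\alpha$ nor $\beta$. In the same case, (ii) is minimax up to logarithms. Its first term is Stone's rate [20]. Its second term is unavoidable because a design may put mass $1/n$ on an isolated point, which is then unobserved with probability at least $1/4$.

### 3.1 Relationship with the misclassification risk

Let $\Gamma_k=\max_lp_l^0-p_k^0$, and let $\widehat k(\mathbf x)$ be the smallest maximizer of $\widehat p_k(\mathbf x)$. The expected excess misclassification probability is
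$$\mathcal E=\mathbb E\int\Gamma_{\widehat k(\mathbf x)}(\mathbf x)\,d\mathbb P_{\mathbf X}(\mathbf x).$$
The *margin condition* with exponent $\gamma\ge0$ requires $\mathbb P_{\mathbf X}(0<\Gamma_k\le\tau)\le C_0\tau^\gamma$ for all $k$ and $\tau>0$. For $K=2$, this is the condition used in [2].

**Theorem 3.4 (Optimal classification).** *Assume the margin condition.*

*(i) If $\mathbf p_0$ has a composition structure, then for every design,*
$$\mathcal E\lesssim N^{-\frac{1+\gamma}{2+\gamma+\kappa}}.$$

*(ii) Consider the Hölder case with $\beta\le1$ and $\gamma\beta\le d$. Suppose that $\mathbb P_{\mathbf X}(U(\mathbf x,h))\ge ch^d$ for some $c>0$, all $h\le1$ and all $\mathbf x$ in the support of $\mathbb P_{\mathbf X}$. Then*
$$\mathcal E\lesssim N^{-\frac{\beta(1+\gamma)}{2\beta+d}}.$$

Both exponents are optimal, already for $K=2$. The Hölder lower bounds are Theorems 4.1 and 3.5 of [2], respectively. For compositions with a common smoothness index and a common number of active variables, the exponent in (i) is the minimax exponent found in [25]. Thus the hinge loss is not needed, and neither is tuning to $\gamma$.

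The usual route through the cross-entropy risk does not give (i). Even from the favourable rate $n^{-2/(2+\kappa)}$, the comparison inequality in Lemma 5.2 of [2] yields only the exponent
$$\frac{1+\gamma}{2+\gamma+\kappa+\kappa\gamma/2}.$$
This stays below $2/(2+\kappa)$, whereas the exponent in (i) tends to one as $\gamma\to\infty$. For $\gamma=0$, (i) improves the exponent $1/(2+2\kappa)$ of [24] to $1/(2+\kappa)$. We do not know whether (ii) extends to $\beta>1$.

### 3.2 Local rates

Call $\mathbf p_0$ *$(\beta,Q)$-smooth at $\mathbf x_0$* if
$$\|\mathbf p_0(\mathbf x)-\mathbf g_{\mathbf x_0}(\mathbf x)\|_\infty\le Q\|\mathbf x-\mathbf x_0\|_\infty^\beta\quad\text{for all }\mathbf x,$$
where $\mathbf g_{\mathbf x_0}$ is a vector of polynomials in $\mathbf x-\mathbf x_0$ of degree less than $\beta$, with coefficients bounded by $Q\ge1$. This does not even require continuity away from $\mathbf x_0$. As in Cai and Low [6], we measure the local error on a shrinking neighbourhood.

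**Theorem 3.5 (Local rates).** *Fix $\beta$ and $Q$. With probability at least $1-1/n$, the following holds simultaneously for all points $\mathbf x_0$ at which $\mathbf p_0$ is $(\beta,Q)$-smooth, all $h\in[n^{-1/\beta},1]$ and all classes $j$. If $U=U(\mathbf x_0,h)$ has positive mass and the $\mathbb P_{\mathbf X}$-average of $p_j^0$ over $U$ is at most $\rho\le1$, then*
$$\frac1{\mathbb P_{\mathbf X}(U)}\int_U|\widehat p_j-p_j^0|\,d\mathbb P_{\mathbf X}\lesssim h^\beta+\sqrt{\frac\rho{N\,\mathbb P_{\mathbf X}(U)}}+\frac1{N\,\mathbb P_{\mathbf X}(U)} .\tag{3.2}$$
*In particular, put*
$$\psi_n(\rho)=(\rho/N)^{\frac\beta{2\beta+d}}\vee N^{-\frac\beta{\beta+d}}.$$
*If $h=\psi_n(\rho)^{1/\beta}$ and $\mathbb P_{\mathbf X}(U)\gtrsim h^d$, then the left side of (3.2) is $O(\psi_n(\rho))$.*

Up to logarithms, (3.2) is the bias plus the stochastic error of a local estimator with bandwidth $h$. The network satisfies it for all $h$ at once. It therefore adapts to the local smoothness, the local design mass and the size of each class probability.

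This proves a version of the heuristic in [5] around every smooth point, without a small value bound. The rate improves from $n^{-\beta/(2\beta+d)}$ to $n^{-\beta/(\beta+d)}$ as the class probability decreases. Patschkowski and Rohde [16] found the same shape of rate for density estimation. The theorem concerns local averages, and we do not claim a supremum norm bound. The next lemma shows that the rate is optimal up to logarithms.

**Lemma 3.6.** *Let $K=2$, let the design be uniform, and let $N^{-\beta/(\beta+d)}\le\rho\le1$ and $h=\psi_n(\rho)^{1/\beta}$. For every $\mathbf x_0$ and every estimator, there is a $\mathbf p_0$ with components in $C^\beta(1)$ and $p_1^0\le\rho$ for which the left side of (3.2), with $j=1$, has expectation $\gtrsim\psi_n(\rho)\log^{-5/2}n$.*

### 3.3 Oracle inequality

This part is not specific to networks. Let $\Pi$ be any probability measure on a jointly measurable family $\mathbf q_\theta=\boldsymbol\Phi(\mathbf z_\theta)$ with $\mathbf z_\theta:[0,1]^d\to[0,B]^K$.

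Fix two classes $j\ne k$. A *valid band* is a pair of measurable functions $-B\le a\le b\le B$ such that, at every $\mathbf x$,
$$b<B\ \Rightarrow\ p_j^0\le p_k^0\,e^{b-2\eta(b-a)},\qquad a>-B\ \Rightarrow\ p_j^0\ge p_k^0\,e^{a+2\eta(b-a)}.\tag{3.3}$$
In words, the true log-odds lie slightly inside each active end of the band.

For $\mathbf q=\mathbf q_\theta(\mathbf x)$, put
$$u=\log(q_j/q_k),\qquad\bar u=(u\vee a)\wedge b,\qquad S=q_j+q_k .$$
The *corrected* vector $\bar{\mathbf q}=\bar{\mathbf q}_\theta(\mathbf x)$ has $\bar q_j=S\pi(\bar u)$, $\bar q_k=S\pi(-\bar u)$ and $\bar q_l=q_l$ for all other $l$. Define
$$\Lambda(v)=-p_j^0\log\pi(v)-p_k^0\log\pi(-v).$$
The correction reduces the cross-entropy risk by
$$G(\theta)=\int G(\theta,\mathbf x)\,d\mathbb P_{\mathbf X}(\mathbf x),\qquad G(\theta,\mathbf x)=\Lambda(u)-\Lambda(\bar u).$$
Since $|u|\le B$, condition (3.3) implies that the correction moves $u$ towards the true log-odds. Hence $G(\theta,\mathbf x)\ge0$.

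**Theorem 3.7 (Oracle inequality).** *For every valid band,*
$$\mathbb E\left[\frac{\int e^{\eta nG(\theta)/16}\,\mathcal L(\mathbf q_\theta)\,d\Pi(\theta)}{\int\mathcal L(\bar{\mathbf q}_\theta)\,d\Pi(\theta)}\right]\le1 .$$

The standard analysis of tempered posteriors [23] has the likelihood of the truth in the denominator, and so must pay for approximating the whole truth. Here the denominator contains the corrected model, and only the correction has to be paid for.

For a pair $(\mathbf g,t)$ satisfying (3.1), we use the band
$$a=(-B)\vee\log\frac{(g_j-2t)_+}{g_k+2t},\qquad b=B\wedge\log\frac{g_j+2t}{(g_k-2t)_+}.\tag{3.4}$$
Lemma 4.1 shows that it is valid. For our networks, the cost of the correction is as follows.

**Lemma 3.8.** *Under the conditions of Theorem 3.2 with $s\le n$, the band (3.4) satisfies, for every dataset,*
$$\int\mathcal L(\bar{\mathbf q}_\theta)\,d\Pi\le e^{H}\int\mathcal L(\mathbf q_\theta)\,d\Pi,\qquad H=CW^3(s+\log^2n)\log^2n .$$

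## 4 Proofs

We write $p_l$ for $p_l^0(\mathbf x)$ and omit the argument $\mathbf x$. We repeatedly use
$$\Lambda'(v)=p_k\pi(v)-p_j\pi(-v)=(p_j+p_k)\pi(v)-p_j .\tag{4.1}$$

### 4.1 Approximation related results

**Lemma 4.1.** *Under (3.1), the band (3.4) is valid, and $|\Lambda'(v)|\le3t$ for $v\in[a,b]$.*

*Proof.* For every class $l$,
$$p_l-3t\le g_l-2t\le p_l-t\le1,\qquad 1/n\le p_l+t\le g_l+2t\le p_l+3t .$$
So the first logarithm in (3.4) is at most $B$, the second is at least $-B$, and the first does not exceed the second. Hence $-B\le a\le b\le B$.

If $v\le b$, then $\pi(v)(g_k-2t)\le\pi(-v)(g_j+2t)$. By (4.1), this gives $\Lambda'(v)\le3t$. In the same way, $v\ge a$ gives $\Lambda'(v)\ge-3t$.

By symmetry, it suffices to check the first implication in (3.3). Let $b<B$, so that $p_k>t$. We may assume $p_j>0$. With $\tau=t/(p_j\wedge p_k)$,
$$b-\log\frac{p_j}{p_k}\ge\log\frac{1+t/p_j}{1-t/p_k}\ge\log(1+\tau)\ge\frac\tau{1+\tau}.$$
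If $\tau>1/6$, the right side is at least $1/7=4\eta B\ge2\eta(b-a)$. If $\tau\le1/6$, then
$$b-a\le2\log\frac{1+3\tau}{1-3\tau}\le24\tau .$$
Since $\eta\le1/56$, we obtain $2\eta(b-a)\le6\tau/7\le\tau/(1+\tau)$. ∎

Next we show that adding layers hardly changes the integrated likelihood. This follows from the familiar forgetting property of contracting random maps [9]. Let $\mathcal Z_L=\int\mathcal L(\mathbf q_\theta)\,d\Pi$ for the network of depth $L$.

**Lemma 4.2.** *If $W\le n\le L$, then $\mathcal Z_{L+L'}\le2\mathcal Z_L$ for all $L'\ge0$ and every dataset.*

*Proof.* Draw a Gaussian network of depth $L+L'$, and let $\mathbf f$ be its final state. Let $\mathbf f'$ be the final state when only its last $L$ layers are run, starting from $\mathbf 0$. Then $\mathbf f'$ has the law of a Gaussian network of depth $L$.

A $W\times W$ standard Gaussian matrix has expected operator norm at most $2\sqrt W$ [8, Theorem II.13]. Thus $\mathbb E\|V_l\|_{\rm op}\le1/2$. Since $\sigma$ is $1$-Lipschitz and the layers are independent,
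$$\mathbb E\sup_{\mathbf x}\|\mathbf f(\mathbf x)-\mathbf f'(\mathbf x)\|_2\le\sqrt W\,2^{-L}.$$
The map $\log\boldsymbol\Phi$ is $2$-Lipschitz in the maximum norm, and $\mathcal L\le1$. Hence
$$|\mathcal Z_{L+L'}-\mathcal Z_L|\le2\eta Bn\sqrt W\,2^{-L}\le n^{3/2}2^{-n}/14\le e^{-n/14}.$$
All network outputs are at least $1/(Kn)\ge n^{-2}$, so $\mathcal Z_L\ge n^{-2\eta n}=e^{-n/14}$. ∎

*Proof of Lemma 3.8.* We first express the correction in terms of the logits $\mathbf z=B(f_{L,1},\dots,f_{L,K})$. We have $u=z_j-z_k$. Set
$$z_k'=z_k+\log(1+e^u)-\log(1+e^{\bar u}),\qquad z_j'=z_k'+\bar u,$$
and $z_l'=z_l$ for all other $l$. Then $e^{z_j'}+e^{z_k'}=e^{z_j}+e^{z_k}$, so $\boldsymbol\Phi(\mathbf z')=\bar{\mathbf q}$.

To return to the range $[0,B]$, put $z_l''=(z_l'-\max_iz_i'+B)_+$. The shift does not change the softmax, and after the shift its denominator is at least $e^B=n$. Taking positive parts does not decrease any numerator and increases the denominator by at most $K$. Therefore
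$$\Phi_l(\mathbf z'')\ge e^{-K/n}\,\bar q_l\quad\text{for all }l.\tag{4.2}$$

Since $g_l+2t\ge1/n$, replacing $(\cdot)_+$ by $(\cdot)\vee n^{-2}$ in (3.4) does not change $a$ or $b$. Thus $\mathbf z''/B$ is obtained from $\mathbf g$, $t$ and $\mathbf z$ by $O(K)$ arithmetic operations and a bounded number of exponentials and logarithms. By Lemma B.1, a stable program computes it to accuracy $1/n$, with output clipped to $[0,1]^K$. This program has length $s+O(\log^2n)$. It needs only an absolute number of registers beyond $r+K$.

Now append $L'$ Gaussian layers to the network of depth $L$, with $L'$ as in Lemma A.1. That lemma gives an event $\Omega$, determined by the new layers alone, such that
$$-\log\mathbb P(\Omega)\le CW^3(s+\log^2n)\log^2n .$$
On $\Omega$, the new logits are within $2B/n$ of $\mathbf z''$ for all $\mathbf x$, whatever the first $L$ layers are. By (4.2), the tempered likelihood of the extended network is then at least
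$$e^{-\eta(K+4B)}\mathcal L(\bar{\mathbf q}_\theta)\ge e^{-K}\mathcal L(\bar{\mathbf q}_\theta).$$
Independence of the layers and Lemma 4.2 give
$$e^{-K}\,\mathbb P(\Omega)\int\mathcal L(\bar{\mathbf q}_\theta)\,d\Pi\le\mathcal Z_{L+L'}\le2\mathcal Z_L .\qquad∎$$

*Proof of Theorem 3.2.* As $\mathcal R_t\le2$, we may assume $s\le n$. We add subscripts $jk$ to the quantities in Section 3.3. Theorem 3.7 and Lemma 3.8 give
$$\mathbb E\exp\big(\eta nG_{jk}(\widehat\theta)/16\big)\le e^H.\tag{4.3}$$
It remains to bound $\mathcal R_t$ by the $G_{jk}$.

Fix $\mathbf x$ and $j$. Put $\phi(y)=y^2/(p_j+|y|)$, which increases with $|y|$, and $y_k=\Lambda_{jk}'(u_{jk})$. Suppose that $|y_k|>6t$. By Lemma 4.1, $u_{jk}$ then lies outside the band and $|\Lambda'(\bar u)|\le|y_k|/2$.

Along the segment from $\bar u$ to $u$, both $\Lambda$ and $|\Lambda'|$ increase. On this segment, (4.1) gives $0\le\Lambda''\le p_j+\Lambda'\le p_j+|y_k|$. Hence
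$$\tfrac34y_k^2\le\Lambda'(u)^2-\Lambda'(\bar u)^2=2\int_{\bar u}^u\Lambda'\Lambda''\le2(p_j+|y_k|)\,G_{jk}(\theta,\mathbf x).$$
That is, $\phi(y_k)\le\frac83G_{jk}(\theta,\mathbf x)$.

Next, (4.1) yields the identity
$$q_j-p_j=\sum_{k\ne j}(q_jp_k-q_kp_j)=\sum_{k\ne j}S_{jk}\,y_k .$$
If $|q_j-p_j|>6Kt$, then some $k$ satisfies $|y_k|\ge|q_j-p_j|/K>6t$. For this $k$,
$$\frac{(q_j-p_j)^2}{q_j+p_j}\le2\phi(q_j-p_j)\le2K^2\phi(y_k)\le6K^2G_{jk}(\theta,\mathbf x).$$
Integrating and summing over $j$ gives $\mathcal R_t\le6K^2\sum_{j\ne k}G_{jk}(\widehat\theta)$.

The probability bound now follows from (4.3), Markov's inequality and a union bound. The expectation bound follows from Jensen's inequality. For the remark on inexact sampling, apply
$$\int F\,d\widetilde\Pi\le\operatorname{KL}(\widetilde\Pi,\widehat\Pi)+\log\int e^F\,d\widehat\Pi$$
with $F=\eta nG_{jk}/16$. ∎

### 4.2 Oracle inequality related results

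We begin with a single observation. It is essential that the measure in the next lemma is arbitrary. Put $\lambda=\eta/16$.

**Lemma 4.3.** *Fix a valid band. For any probability measure $\mu$ on the parameter space, let $M_y(\mathbf x)=\int\bar q_{\theta',y}(\mathbf x)^\eta\,d\mu(\theta')$. Then, for every $\theta$,*
$$\mathbb E\left[\frac{e^{\lambda G(\theta)}\,q_{\theta,Y}(\mathbf X)^\eta-\bar q_{\theta,Y}(\mathbf X)^\eta}{M_Y(\mathbf X)}\right]\le0 .$$

*Proof.* We have $q_l\ge n^{-2}$ for all $l$, and $S\pi(\pm v)\ge n^{-3}$ for $|v|\le B$. Since $n^{-3\eta}\ge1/2$, the $\eta$-th powers of these numbers lie in $[1/2,1]$. So does $M_y$.

Fix $\mathbf x$. Only the classes $j$ and $k$ are corrected, so
$$\mathbb E\left[\frac{q_Y^\eta-\bar q_Y^\eta}{M_Y}\,\Big|\,\mathbf X=\mathbf x\right]=\Psi(u)-\Psi(\bar u),\qquad\Psi(v)=p_j\frac{(S\pi(v))^\eta}{M_j}+p_k\frac{(S\pi(-v))^\eta}{M_k}.$$
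We claim that
$$\Psi(u)-\Psi(\bar u)\le-\frac\eta4\,G(\theta,\mathbf x).\tag{4.4}$$

This is trivial for $u\in[a,b]$. The case $u<a$ reduces to the case $u>b$ by exchanging $j$ and $k$. So let $u>b$, which implies $b<B$. If $p_k=0$, then $p_j=0$ by (3.3), and both sides vanish. Otherwise, put $u_0=\log(p_j/p_k)\in[-\infty,b]$. Differentiation gives
$$-\Psi'(v)=\eta\,\frac{(S\pi(-v))^\eta}{M_k}\;p_k\pi(v)\Big(1-e^{u_0-v}\,e^{\eta v}\frac{M_k}{M_j}\Big).$$
Every corrected vector satisfies $\bar q_k\le e^{-a}\bar q_j$. Hence $M_k/M_j\le e^{-\eta a}$, whatever $\mu$ is. For $v\in[b,u]$, condition (3.3) gives
$$\eta(v-a)=\eta(v-b)+\eta(b-a)\le\frac{v-b}2+\frac{b-u_0}2=\frac{v-u_0}2 .$$
Using $1-e^{-w/2}\ge(1-e^{-w})/2$ for $w\geq0$, we find
$$-\Psi'(v)\ge\frac\eta2\,p_k\pi(v)\big(1-e^{(u_0-v)/2}\big)\ge\frac\eta4\,p_k\pi(v)\big(1-e^{u_0-v}\big)=\frac\eta4\Lambda'(v).$$
Integration over $[b,u]$ proves (4.4).

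Finally, $G(\theta)\le2B$, so $\lambda G(\theta)\le1$ and $e^{\lambda G(\theta)}-1\le2\lambda G(\theta)$. Since $q_Y^\eta/M_Y\le2$, the expectation in the lemma is at most $4\lambda G(\theta)-\eta G(\theta)/4=0$. ∎

*Proof of Theorem 3.7.* As in Lindeberg's replacement method, we change one factor at a time. Put $w_i=q_{\theta,Y_i}(\mathbf X_i)^\eta$ and $\bar w_i=\bar q_{\theta,Y_i}(\mathbf X_i)^\eta$, and define
$$R_i=\frac{\int e^{i\lambda G}\prod_{l\le i}w_l\prod_{l>i}\bar w_l\,d\Pi}{\int\prod_{l=1}^n\bar w_l\,d\Pi}.$$
Then $R_0=1$, and $R_n$ is the ratio in the theorem.

Let $c_i=\int\prod_{l\ne i}\bar w_l\,d\Pi$ and $d\mu_i=c_i^{-1}\prod_{l\ne i}\bar w_l\,d\Pi$. Then
$$R_i-R_{i-1}=\int\Big(c_i^{-1}e^{(i-1)\lambda G}\prod_{l<i}w_l\prod_{l>i}\bar w_l\Big)\,\frac{e^{\lambda G}w_i-\bar w_i}{\int\bar w_i\,d\mu_i}\,d\Pi .$$
The factor in parentheses is nonnegative. Neither this factor nor $\mu_i$ depends on $(\mathbf X_i,Y_i)$. Conditioning on the other observations and applying Lemma 4.3 for each $\theta$ gives $\mathbb ER_i\le\mathbb ER_{i-1}$. ∎

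### 4.3 Proofs of the convergence rates

Let $D(\mathbf x)=\|\widehat{\mathbf p}(\mathbf x)-\mathbf p_0(\mathbf x)\|_\infty$. Directly from the definitions,
$$\int D^2\,\mathbf 1\{D>6Kt\}\,d\mathbb P_{\mathbf X}\le2\mathcal R_t,\qquad\Gamma_{\widehat k}\le2D.\tag{4.5}$$

We use two kinds of tolerance. First, under a composition structure, Lemma B.2 and Theorem 3.2 give
$$\mathbb E\mathcal R_t\lesssim t^{-\kappa}/N\qquad\text{for every constant }t\in[1/n,1].\tag{4.6}$$

Second, let $\mathbf p_0$ be $(\beta,Q)$-smooth at $\mathbf x_0$. For $h\in[n^{-1/\beta},1]$, put
$$t_{\mathbf x_0,h}(\mathbf x)=Qh^\beta\big(1\vee\|\mathbf x-\mathbf x_0\|_\infty/h\big)^{\lceil\beta\rceil}.$$
The pair $(\mathbf g_{\mathbf x_0},t_{\mathbf x_0,h})$ satisfies (3.1). Adding one monomial at a time computes it by a program of bounded length, with $K$ plus an absolute number of registers. Since all constants are polynomially bounded in $n$, this program is stable, uniformly in $\mathbf x_0$ and $h$. Theorem 3.2 therefore gives
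$$\mathcal R_{t_{\mathbf x_0,h}}\lesssim1/N,\tag{4.7}$$
both in expectation and with probability at least $1-n^{-c}$, for any fixed $c$.

*Proof of Theorem 3.3.* (i) For $p\in[0,1]$ and $q\in[n^{-2},1]$,
$$p\log\frac pq-p+q\le12B\,\frac{(p-q)^2}{p+q}.$$
Indeed, if $p\le2q$, the left side is at most $(p-q)^2/q\le3(p-q)^2/(p+q)$. If $p>2q$, it is at most $2Bp$, while $(p-q)^2/(p+q)\ge p/6$. Summing the left side over the classes gives the Kullback–Leibler divergence.

Where $|\widehat p_j-p_j|\le6Kt$, we have $(\widehat p_j-p_j)^2/(\widehat p_j+p_j)\lesssim t\wedge(t^2/p_j)$. By the small value bound,
$$\int t\wedge\frac{t^2}{p_j}\,d\mathbb P_{\mathbf X}\le t^2+C_0\int_{t^2}^t\Big(\frac{t^2}w\Big)^\alpha dw\lesssim t^{1+\alpha}B .$$
With (4.6), the risk is $\lesssim B(t^{1+\alpha}B+t^{-\kappa}/N)$. Take $t=N^{-1/(1+\alpha+\kappa)}$.

(ii) Let $\varepsilon=6KN^{-1/(2+\kappa)}$. For $w\in[\varepsilon,1]$, (4.5) and (4.6) with $t=w/(6K)$ give $\mathbb E\,\mathbb P_{\mathbf X}(D>w)\lesssim w^{-2-\kappa}/N$. Hence
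$$\mathbb E\int D^\nu\,d\mathbb P_{\mathbf X}\lesssim\varepsilon^\nu+\frac1N\int_\varepsilon^1w^{\nu-3-\kappa}\,dw\lesssim(\varepsilon^\nu+N^{-1})\log n.\qquad∎$$

*Proof of Theorem 3.4.* (i) Split the integral according to whether $D\le6Kt$. By (4.5) and (4.6),
$$\mathcal E\le12Kt\sum_k\mathbb P_{\mathbf X}(0<\Gamma_k\le12Kt)+\frac{4\,\mathbb E\mathcal R_t}{6Kt}\lesssim t^{1+\gamma}+\frac{t^{-1-\kappa}}N .$$
Take $t=N^{-1/(2+\gamma+\kappa)}$.

(ii) Let $\varepsilon=N^{-\beta/(2\beta+d)}$. Inputs with $\Gamma_{\widehat k}\le\varepsilon$ contribute $O(\varepsilon^{1+\gamma})$ to $\mathcal E$.

Fix a class $k$ and a level $\tau=2^l\varepsilon\le1$, with $l\geq0$. Let $E$ be the part of the support of $\mathbb P_{\mathbf X}$ on which $\tau<\Gamma_k\le2\tau$. Define $h$ by $Qh^\beta=\tau/(12K)$, and choose a maximal set of points $\mathbf x_i\in E$ with mutual distances greater than $h$.

The cubes $U(\mathbf x_i,h/2)$ are disjoint. By Hölder continuity, they lie in $\{0<\Gamma_k\le3\tau\}$. The margin and design conditions therefore show that there are $O(\tau^{\gamma-d/\beta})$ of them.

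The cubes $U(\mathbf x_i,h)$ cover $E$. On $E\cap U(\mathbf x_i,h)\cap\{\widehat k=k\}$, we have
$$D>\tau/2=6Kt_{\mathbf x_i,h}\qquad\text{and}\qquad\Gamma_k\le4D^2/\tau .$$
By (4.5) and (4.7), this set contributes $O(1/(N\tau))$ to $\mathcal E$. Summing over cubes, classes and levels, and using $\gamma\le d/\beta$, gives
$$\mathcal E\lesssim\varepsilon^{1+\gamma}+\frac1N\sum_{l\ge0}(2^l\varepsilon)^{\gamma-1-d/\beta}\lesssim\varepsilon^{1+\gamma}.\qquad∎$$

*Proof of Theorem 3.5.* For each dyadic $h'\in[n^{-1/\beta},1]$, choose a maximal $h'$-separated subset of the $(\beta,Q)$-smooth points. This gives polynomially many non-random pairs $(\mathbf x',h')$. With probability at least $1-1/n$, (4.7) holds for all of them.

Given $\mathbf x_0$ and $h$, choose such a pair with $h\le h'<2h$ and $\|\mathbf x'-\mathbf x_0\|_\infty\le h'$. Then $t=t_{\mathbf x',h'}$ is $O(h^\beta)$ on $U$. Errors of size at most $6Kt$ thus contribute $O(h^\beta)$ to (3.2).

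Let $I$ be the integral of $|\widehat p_j-p_j|$ over the rest of $U$. Since $\widehat p_j+p_j\le2p_j+|\widehat p_j-p_j|$, the Cauchy–Schwarz inequality gives
$$I^2\le\mathcal R_t\big(2\rho\,\mathbb P_{\mathbf X}(U)+I\big).$$
Hence $I\le\sqrt{2\rho\,\mathbb P_{\mathbf X}(U)\mathcal R_t}+\mathcal R_t$, which proves (3.2). For the last assertion, use $\psi_n(\rho)^{2+d/\beta}\ge\rho/N$ and $\psi_n(\rho)^{1+d/\beta}\ge1/N$. ∎

## Appendix

### A Basic network operations

In the appendix, a program may start with inputs from a specified set in some of its registers. *Stable* means $A$-stable, uniformly over these inputs, for an $A$ that does not depend on $n$. All lengths are polynomial in $n$.

A concatenation of boundedly many stable programs is stable. To see this, note that a $\delta$-perturbed run enters the second program within $n^A\delta$ of the exact state. It therefore continues as an $n^A\delta$-perturbed run of that program. Unused registers drift by at most $\delta$ per step.

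The next lemma uses the units of a narrow network as registers, in the spirit of [11].

**Lemma A.1.** *Let an $A$-stable program of length $s\geq1$ with $r$ registers compute $\mathbf T(\mathbf x,\mathbf f)\in[0,1]^K$ from an input $\mathbf f\in[0,1]^K$. Suppose that $W-r$ exceeds an absolute constant. Then there is an $L'$ such that $L'$ independent Gaussian layers have the following property with probability at least $\exp(-CW^3s\log^2n)$. For every $\mathbf x$ and every initial state in $[0,1]^W$ whose first $K$ coordinates are $\mathbf f$, the first $K$ coordinates of the final state are within $1/n$ of $\mathbf T(\mathbf x,\mathbf f)$. The constant $C$ depends only on $A$ and $d$.*

*Proof.* Let $M\in[n^A,2n^A)$ be a power of two, and put $\delta=n^{-A-2}$. We store $v\in[-M,M]$ as the code $\frac12+\frac v{2M}\in[0,1]$. Codes can be copied between layers because $\sigma$ is the identity on $[0,1]$. Also, $\log_2(2M)$ iterations of $e\mapsto\sigma(2e-\frac12)$ compute
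$$e\mapsto\sigma\big(\tfrac12+2M(e-\tfrac12)\big).\tag{A.1}$$

*Deterministic blocks.* One layer loads $\mathbf f$ and sets the other registers to zero. For each instruction, we first write the codes $e,e'$ of the operands into auxiliary units. The sum has code $\sigma(e+e'-\frac12)$, and the maximum has code $\sigma(e+\sigma(e'-e))$.

The code of the product is obtained by applying (A.1) to $\frac12+w_+^2-w_-^2$, where
$$w_+=|e+e'-1|/2,\qquad w_-=|e-e'|/2 .$$
For the squares we use Yarotsky's construction [22]. Let $\zeta(w)=2\sigma(w)-4\sigma(w-\frac12)$ be the tent map on $[0,1]$. The function $w-\sum_{i\le J}4^{-i}\zeta^{\circ i}(w)$ is the piecewise linear interpolant of $w^2$ with mesh $2^{-J}$. It takes values in $[0,1]$, has error at most $4^{-J}$, and needs $O(J)$ layers with a bounded number of units.

At the end, we subtract $\frac12$ from each output register and apply (A.1). This turns the code of a value $v$ into $\sigma(v)$, which we place in one of the first $K$ units.

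In total, there are $s+2$ blocks. Each has depth $O(\log n)$, parameters in $[-4,4]$, and an absolute number of auxiliary units. Choosing $J=O(\log n)$, each block performs its task up to an error $\delta/(4M)$ in every unit that holds a register or an output, uniformly over its inputs.

*Random blocks.* Each deterministic layer is $4W$-Lipschitz in the state, in the maximum norm. Changing its parameters by at most $\epsilon$ changes its output by at most $(W+d+1)\epsilon$. The output of a block of depth $J'$ therefore changes by at most $(W+d+1)(4W)^{J'}\epsilon$. This is at most $\delta/(4M)$ for some $\epsilon\le1$ with $\log(1/\epsilon)\le CW\log n$.

A $\mathcal N(0,1/(16W))$ variable lies within $\epsilon$ of a given point of $[-4,4]$ with probability at least $\epsilon e^{-200W}$. There are at most $CW^2s\log n$ parameters. So all of them are within $\epsilon$ of their targets with the stated probability.

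On this event, the decoded registers follow a $\delta$-perturbed run, by induction over the instructions. Stability guarantees that no result leaves $[-M,M]$. The final error is at most $n^A\delta+\delta\le1/n$. ∎

### B Programs for the logarithm and for smooth functions

**Lemma B.1.** *Fix $A$. The exponential on $[-2B,2B]$ and the logarithm on $[n^{-A},n^A]$ can be computed to accuracy $n^{-A}$ by stable programs of length $O(\log^2n)$ with an absolute number of registers.*

*Proof.* Let $J=\lceil C\log n\rceil$, with $C$ large.

Approximate $e^v$ by $(1+2^{-J}v)^{2^J}$, which takes $J$ squarings. The error is $O(n^2B^22^{-J})$, and the successive powers lie in $[n^{-3},n^2]$. In a perturbed run, each squaring doubles the error in the logarithm of the current value and adds $O(n^3\delta)$. This error therefore stays $O(2^Jn^3\delta)$, which proves stability.

For $v\in[2^{-J},2^J]$, we have
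$$\log v=-J\log2+\sum_{i=-J}^{J-1}\log c_i,\qquad c_i=(2^{-i}v\vee1)\wedge2 .$$
Write $\log c_i=\log\frac32+\log(1+w_i)$ with $|w_i|\le\frac13$. Evaluate the Taylor polynomial of degree $J$ of $\log(1+w_i)$ by Horner's rule, and add the result to an accumulator. The total length is $O(J^2)$ and the error is $O(J3^{-J})$. The factors $2^{-i}$ are polynomial in $n$, and each Horner step multiplies earlier errors by a number of modulus less than one. Hence the program is stable. ∎

**Lemma B.2.** *Suppose that $\mathbf p_0$ has a composition structure. For every constant $t\in[1/n,1]$, there is a pair $(\mathbf g,t)\in\mathcal P(Ct^{-\kappa},r,A)$ satisfying (3.1). Here $r$ is $2\max_{i\ge1}d_i$ plus an absolute constant, and $A$ and $C$ depend only on the parameters of the structure.*

*Proof.* We use the local Taylor approximation of [18]. Let $\varphi$ be a component of $\boldsymbol\varphi_i$, and let $P_{\mathbf v}$ be its Taylor polynomial of degree $\lceil\beta_i\rceil-1$ at $\mathbf v$. Consider
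$$\sum_{\mathbf v\in\{0,1/J_i,\dots,1\}^{d_i^*}}P_{\mathbf v}(\mathbf w)\prod_{l=1}^{d_i^*}\big(1-J_i|w_l-v_l|\big)_+ ,$$
clipped to $[0,1]$. The products form a partition of unity. By Taylor's theorem, this function is within $CJ_i^{-\beta_i}$ of $\varphi$.

Let $\mathbf g$ be the composition of these approximations. Each $\boldsymbol\varphi_l$ is Hölder continuous with exponent $\beta_l\wedge1$. Replacing one level at a time therefore gives
$$\sup_{\mathbf x}\|\mathbf g(\mathbf x)-\mathbf p_0(\mathbf x)\|_\infty\le C\sum_iJ_i^{-\beta_i^*}.$$
This is at most $t$ if $J_i=\lceil C't^{-1/\beta_i^*}\rceil$ with $C'$ large.

Expand each $P_{\mathbf v}$ into monomials in $\mathbf w-\mathbf v$, and add the resulting terms one at a time to an accumulator. Only the inputs and outputs of the current level and a few auxiliary values have to be stored. The length is $s=O(\sum_iJ_i^{d_i^*})=O(t^{-\kappa})$.

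Each term is computed from the inputs of its level by boundedly many instructions with polynomially bounded constants. These inputs drift by at most $(s+1)\delta$, and the errors of the terms add up. So every level is stable, and so is their concatenation. ∎

### C Further technicalities

*Proof of Lemma 3.6.* Write $\psi=\psi_n(\rho)$. The assumption on $\rho$ gives $\psi\le\rho$ and $\psi^2h^d=\rho/N$.

Let $\omega:\mathbb R^d\to[0,1]$ be smooth, equal to one on $[-\frac12,\frac12]^d$ and zero outside $[-1,1]^d$. Put $\epsilon=c\,\psi\log^{-5/2}n$, and consider the two hypotheses
$$p_1^0\equiv\frac\rho2\qquad\text{and}\qquad p_1^0(\mathbf x)=\frac\rho2+\epsilon\,\omega\Big(\frac{\mathbf x-\mathbf x_0}h\Big).$$
Since $\epsilon\le ch^\beta$, both satisfy the conditions of the lemma for a small constant $c$. Their average distance over $U(\mathbf x_0,h)$ is at least $4^{-d}\epsilon$.

Bounding the Kullback–Leibler divergence of each observation by the $\chi^2$-divergence shows that the divergence between the two sample distributions is at most
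$$n(2h)^d\,\frac{4\epsilon^2}\rho=2^{d+2}c^2 .$$
For small $c$, their total variation distance is thus at most $1/2$. By Le Cam's two-point argument, every estimator has expected local error $\gtrsim\epsilon$ under one of the two hypotheses. ∎
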